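\documentclass[11pt,a4paper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Spectral universality for martingale difference matrices\\[2pt]
under the Lindeberg condition alone}

\bigskip\bigskip

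\textbf{Abstract}
\end{center}

We consider symmetric random matrices whose entries, read in an arbitrary fixed
order, are martingale differences. Assuming only the conditional Lindeberg
condition, we show that the empirical spectral distribution converges if and
only if it converges for the Gaussian matrix built on the realized conditional
variances, and that the limits agree. This holds both in probability and almost
surely. The conditional variances may depend on the past in any way, and no
mixing or boundedness condition is placed on them. We deduce necessary and
sufficient conditions for the semicircle and Marchenko--Pastur laws. We also
prove that every stationary field of square integrable martingale differences
has an almost sure spectral limit, and we determine when this limit is the
classical one.

\section{Introduction}

The laws of Wigner (1958) and of Marchenko and Pastur (1967) describe the
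spectrum of large matrices with independent entries. Pastur (1973) showed that a
Lindeberg condition is enough for the semicircle law. For independent entries
with unequal variances, Chin (2021) characterized the semicircle law by the row
sums of the variances, provided that no set of $o(n)$ rows carries a
non-negligible part of the total variance.

Martingale-type assumptions were used by G\"otze and Tikhomirov (2006), Adamczak
(2011) and G\"otze, Naumov and Tikhomirov (2012). In the last paper each entry is
centered given all the others, and its conditional variance is asymptotically
nonrandom. The work closest to ours is that of Merlev\`ede, Peligrad and Peligrad
(2013). They treat martingale differences for the lexicographic order and compare
the matrix with a Gaussian one having the same unconditional variances. Besides
the Lindeberg condition, they require the variances to be bounded on average and
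the squared entries to satisfy a mixing condition. Later developments include
fields that are functions of i.i.d.\ variables (Banna, Merlev\`ede and Peligrad,
2015; Banna, Dabo and Merlev\`ede, 2026) and general criteria for the
Marchenko--Pastur law (Yaskov, 2016, 2024). Tropp (2026) compares the largest
eigenvalue of a matrix martingale with that of a Gaussian matrix whose variance
is fixed in advance.

In this paper we remove both the mixing condition and the bound on the variances.
Without mixing the unconditional variances no longer determine the spectrum, so
we use the conditional ones. There is no analogous statement for sums. A
triangular array of martingale differences need not be asymptotically a mixture
of centered normal laws, since the later variances can react to the sign of the
current sum. For matrices we show that such feedback acts on the limiting
spectrum only through the variance profile that it produces. To our knowledge
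this is new even for uniformly bounded entries.

The proof has three ingredients. The first is a matrix martingale which is close
to a resolvent and depends on one complex parameter per row. It is a discrete,
entry-by-entry version of the random characteristics of von Soosten and Warzel
(2019). The correct parameters depend on the whole matrix, so they are not known
when the martingale starts. The second ingredient deals with this: conditioning
on an event of probability $e^{-O(n)}$ creates a drift which is too small to move
the spectrum. This change of measure is in the spirit of Marton (1996). The third
ingredient is a decomposition of the entries into scales, which shows that large
variances cannot be hidden in a small number of eigenvalues.

Section 2 states the results and Section 3 gives examples. The proofs are in
Section 4 and rely on auxiliary statements established in Section 5.

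We write $[n]=\{1,\dots,n\}$, and $a\ll b$ means $a\le Cb$ for a constant $C$. For
a matrix $A$, $\|A\|$ is the operator norm, $\|A\|_p$ is the Schatten norm (so
$\|A\|_2^2=\sum|A_{ij}|^2$), and
\[
A^{\circ2}=(A_{ij}^2),\qquad A[I]=(A_{ij}\one_{i,j\in I}),\qquad
\|A\|_\square=\max_{I,J}\Big|\sum_{i\in I,j\in J}A_{ij}\Big| .
\]

\section{Results}

For each $n$, let $(X_{ij})_{1\le j\le i\le n}$ be real random variables, which
may depend on $n$. Put $X_{ji}=X_{ij}$ and $\X_n=n^{-1/2}(X_{ij})_{i,j\in[n]}$.
Let $u_1,\dots,u_{k_n}$ be any nonrandom enumeration of the pairs $(i,j)$ with
$j\le i$, and let $(\cF_\ell)_{0\le\ell\le k_n}$ be a filtration such that
$X_{u_\ell}$ is $\cF_\ell$-measurable. For $u_\ell=(i,j)$ we write
$\E_{ij}=\E_{ji}=\E(\,\cdot\,|\cF_{\ell-1})$, and $\PP_{ij}$ for the corresponding
conditional probability. All variables live on one probability space, and no
relation between different values of $n$ is assumed. We denote by $\F^A$ the
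empirical spectral distribution function of $A$, by $d$ the L\'evy distance, and
by $\Rightarrow$ weak convergence.

A \emph{profile} is a symmetric matrix $S$ with nonnegative entries. Set
$r_i(S)=\sum_jS_{ij}$ and $r(S)=\max_ir_i(S)$. For $z\in\mathbb C^+$ the system
\begin{equation}\label{qve}
-\frac1{m_i(z)}=z+\sum_{j}S_{ij}m_j(z),\qquad i\in[n],
\end{equation}
has a unique solution in $(\mathbb C^+)^n$. Each $m_i$ is the Stieltjes transform
$\int(x-z)^{-1}\nu_i(dx)$ of a symmetric probability measure $\nu_i$ carried by
$\{|x|\le2r(S)^{1/2}\}$ (Ajanki, Erd\H os and Kr\"uger, 2019, Theorem 2.1). Let
$\F_S$ be the distribution function of $n^{-1}\sum_i\nu_i$.

Our hypotheses are
\begin{equation}\label{mart}
\E X_{ij}^2<\infty\quad\text{and}\quad\E_{ij}X_{ij}=0\ \text{ a.s.},
\end{equation}
\begin{equation}\label{L}
\frac1{n^2}\sum_{i,j}\E_{ij}\big(X_{ij}^2\one_{|X_{ij}|>\varepsilon\sqrt n}\big)
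\to0\quad\text{for every }\varepsilon>0 .
\end{equation}
The usual Lindeberg condition, with $\E$ in place of $\E_{ij}$, implies that
\eqref{L} holds in probability. Put $v_{ij}=\E_{ij}X_{ij}^2$ and
\[
S_n=(X_{ij}^2/n),\qquad V_n=(v_{ij}/n),\qquad\Y_n=n^{-1/2}(\sqrt{v_{ij}}\,g_{ij}).
\]
Here the $g_{ij}=g_{ji}$, $j\le i$, are independent standard normal variables,
independent of all the filtrations. We compare the four sequences
\begin{equation}\label{four}
\F^{\X_n},\qquad\F_{S_n},\qquad\F_{V_n},\qquad\F^{\Y_n}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{mart}.

(i) If \eqref{L} holds a.s., then the following is true with probability one.
Along every subsequence on which one of the sequences \eqref{four} is tight,
their mutual L\'evy distances tend to $0$.

(ii) If \eqref{L} holds in probability and one of the sequences \eqref{four} has
tight expectations, then their mutual L\'evy distances tend to $0$ in probability.

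In particular, for any distribution function $\F$, random or not,
\[
\F^{\X_n}\Rightarrow\F\quad\Longleftrightarrow\quad\F^{\Y_n}\Rightarrow\F
\quad\Longleftrightarrow\quad\F_{V_n}\Rightarrow\F
\quad\Longleftrightarrow\quad\F_{S_n}\Rightarrow\F ,
\]
where the convergences are almost sure in case (i) and in probability in case (ii).
\end{theorem}

The subsequence in (i) may depend on the sample point. Tightness holds, for
example, when $n^{-2}\sum v_{ij}$ stays bounded. We make no claim about the L\'evy
distances when tightness fails, but in that case there is no limit law.

Moments can be dispensed with. The conditions below are the conditional versions
of those used by Chin (2021) for independent entries.

\begin{theorem}\label{nomoment}
Theorem \ref{main} remains true, with
$v_{ij}=\E_{ij}(X_{ij}^2\one_{|X_{ij}|\le\sqrt n})$, if \eqref{mart} is dropped
and \eqref{L} is replaced by
\begin{equation}\label{N}
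\frac1n\sum_{i,j}\PP_{ij}(|X_{ij}|>\varepsilon\sqrt n)\to0\ \text{ for every }\varepsilon>0,
\qquad
\frac1{n^2}\sum_{i,j}\big(\E_{ij}X_{ij}\one_{|X_{ij}|\le\sqrt n}\big)^2\to0 .
\end{equation}
\end{theorem}

Both theorems rest on a non-asymptotic inequality. We call $H$ a
\emph{martingale matrix bounded by $\theta$} if it is real symmetric with zero
diagonal, $|H_{ij}|\le\theta$, and the entries below the diagonal are martingale
differences in some nonrandom order.

\begin{theorem}\label{ineq}
There is an absolute constant $C$ with the following property. Let $H$ be an
$n\times n$ martingale matrix bounded by $\theta$, and let $m$ solve \eqref{qve}
for the random profile $H^{\circ2}$. Then, for $\Ima z\ge8$ and $x\ge0$,
\[
\PP\Big(r(H^{\circ2})\le1,\ \
\sum_{k=1}^n\big|((H-z)^{-1})_{kk}-m_k(z)\big|^2>C\theta^2(n+x)\Big)\le e^{-x}.
\]
\end{theorem}

We now compare with Theorem 1 of Merlev\`ede, Peligrad and Peligrad (2013). There
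the order is lexicographic and $\sigma_{ij}^2=\E X_{ij}^2$. The assumptions are
\eqref{mart}, the usual Lindeberg condition,
\begin{equation}\label{bound}
\sup_n\frac1{n^2}\sum_{i,j}\sigma_{ij}^2<\infty,
\end{equation}
and
\begin{equation}\label{mix}
\lim_{a\to\infty}\limsup_{n\to\infty}\frac1{n^2}\sum_{1\le j\le i\le n}
\E\big|\E(X_{ij}^2|\cF_{ij}^a)-\sigma_{ij}^2\big|=0 ,
\end{equation}
where $\cF_{ij}^a$ is generated by the earlier entries at sup-distance at least
$a$ from $(i,j)$. The conclusion is that $\X_n$ and
$n^{-1/2}(\sigma_{ij}g_{ij})$ have asymptotically the same Stieltjes transform, in
probability. The next statement contains this result.

\begin{corollary}\label{det}
Let $\Sigma_n=(\sigma_{ij}^2/n)$ be nonrandom profiles satisfying \eqref{bound},
and assume \eqref{mart}. If \eqref{L} and
\begin{equation}\label{cut}
n^{-1}\|V_n-\Sigma_n\|_\square\to0
\end{equation}
hold in probability (resp.\ a.s.), then $d(\F^{\X_n},\F_{\Sigma_n})\to0$ in
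probability (resp.\ a.s.). Under the assumptions of Merlev\`ede, Peligrad and
Peligrad just recalled, \eqref{cut} holds in probability, and $\F_{\Sigma_n}$ may
be replaced by the spectral distribution of $n^{-1/2}(\sigma_{ij}g_{ij})$.
\end{corollary}

\begin{remark}
For their almost sure theorem, the same authors assume in particular that
$\sup\E X_{ij}^2h(|X_{ij}|)<\infty$, with $h$ non-decreasing and
$\sum(nh(n))^{-1}<\infty$. In their setting this implies \eqref{L} a.s., because
the maximum of the left side of \eqref{L} over $2^k\le n<2^{k+1}$ has expectation
$\ll1/h(\varepsilon2^{k/2})$, which is summable. So Theorem \ref{main}(i) applies.
\end{remark}

\begin{remark}
Condition \eqref{L} cannot be omitted. For even $n$, put independent signs
$\pm\sqrt n$ on a perfect matching and zeros elsewhere. Then $\X_n$ has spectrum
$\{-1,1\}$, whereas $\F_{S_n}=\F_{V_n}$ is the semicircle law.
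\end{remark}

\noindent\textbf{Convergence results.} In the next two theorems, hypotheses and
conclusions are understood either all in probability or all almost surely.

\medskip

1. \textbf{The semicircle law.} Let $G$ be the distribution function with density
$(2\pi)^{-1}\sqrt{(4-x^2)_+}$.

\begin{theorem}\label{semi}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{nomoment},
$\F^{\X_n}\Rightarrow G$ if and only if
\begin{equation}\label{rows}
\min_{I\subset[n]}\frac1n\Big(|I^c|+\sum_{i\in I}\Big|\frac1n\sum_{j\in I}X_{ij}^2-1\Big|\Big)\to0 .
\end{equation}
The same is true with $v_{ij}$ in place of $X_{ij}^2$ in \eqref{rows}.
\end{theorem}

Thus, once $o(n)$ rows and columns are discarded, the rows of $\X_n$ must have
length close to one, and nothing else is needed. This is a matrix counterpart of
the sum-of-squares condition in the martingale central limit theorem of McLeish
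(1974).

\medskip

2. \textbf{The Marchenko--Pastur law.} Let $\mathbf X=(X_{ij})$ be a $p\times n$
matrix with $p/n\to y\in(0,\infty)$, and let $\tilde G_y$ be the standard
Marchenko--Pastur distribution function with ratio $y$.

\begin{theorem}\label{MP}
Suppose that the entries of $\mathbf X$, in some nonrandom order, satisfy
\eqref{mart} and \eqref{L}. Then $\F^{\mathbf X\mathbf X^T/n}\Rightarrow\tilde G_y$
if and only if
\begin{equation}\label{rowscols}
\min_{I\subset[p],\,J\subset[n]}\frac1n\Big(|I^c|+|J^c|
+\sum_{i\in I}\Big|\frac1n\sum_{j\in J}X_{ij}^2-1\Big|
+\sum_{j\in J}\Big|\frac1p\sum_{i\in I}X_{ij}^2-1\Big|\Big)\to0 .
\end{equation}
\end{theorem}

3. \textbf{Stationary fields.} Let $(X_{\mathbf u})_{\mathbf u\in\mathbb Z^2}$ be
strictly stationary and square integrable. We build $\X_n$ from the values with
$1\le j\le i\le n$, and $\mathbf X$ from the values on $[p]\times[n]$. By the
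ergodic theorem the limits
\[
A_i=\lim_{n\to\infty}\frac1n\sum_{j=1}^nX_{ij}^2,\qquad
B_j=\lim_{n\to\infty}\frac1n\sum_{i=1}^nX_{ij}^2
\]
exist a.s.\ and in $\mathbb L^1$.

\begin{theorem}\label{stat}
Assume that $\E(X_{\mathbf0}\,|\,X_{\mathbf u},\ \mathbf u<_{\rm lex}\mathbf0)=0$
a.s.\ and $p/n\to y\in(0,\infty)$.

(a) Both $\F^{\X_n}$ and $\F^{\mathbf X\mathbf X^T/n}$ converge weakly, almost
surely, to distribution functions, which may be random.

(b) The first limit is a.s.\ equal to $G$ if and only if $A_0=B_0=1$ a.s. The
second limit is a.s.\ equal to $\tilde G_y$ if and only if $A_0=B_0=1$ a.s.
\end{theorem}

The sufficient condition of Merlev\`ede, Peligrad and Peligrad (2013) is
$\E(X_{\mathbf0}^2|\mathcal T)=1$, where $\mathcal T$ is the tail $\sigma$-field of
the lexicographic past. It implies ours. Indeed $A_0$ is also the limit of the
backward averages, so it is $\mathcal T$-measurable, and then
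$A_0=\E(X_{\mathbf0}^2|A_0)=1$. The same argument applies to $B_0$.

\section{Applications}

\textbf{Example 1.} Let $X_{u_\ell}=\eta_\ell\,\epsilon_\ell$, where the
$\epsilon_\ell$ are i.i.d.\ with a fixed centered law of variance one, and the
$\eta_\ell$ are uniformly bounded functions of
$\epsilon_1,\dots,\epsilon_{\ell-1}$. These functions are otherwise arbitrary.
For instance, they may depend on the eigenvectors of the part of the matrix
already filled. Condition \eqref{L} holds surely and $r(V_n)$ is bounded, so
$d(\F^{\X_n},\F_{V_n})\to0$ a.s. If the rule keeps the row averages of the
$\eta_\ell^2$ asymptotically equal to one, the limit is $G$.

\medskip

\textbf{Example 2.} Let the $\epsilon_{ij}$ be independent signs, and let
$X_{ij}=a_i\epsilon_{ij}$. Here $(a_i)$ is an independent i.i.d.\ bounded
sequence with $\E a_0^2=1$ and $a_0^2$ nonconstant. This field is ergodic and all
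its variances equal one, but $A_0=a_0^2$, so the limit is not $G$. Hence, once
\eqref{mix} is dropped, the comparison has to use a random profile.

On the other hand, if $\E X_{\mathbf0}^2=1$ and both coordinate shifts are
ergodic, then $A_0=B_0=1$, and Theorem \ref{stat} gives both classical laws. An
example is $X_{ij}=\sqrt2\cos(U+i+j)\epsilon_{ij}$, with $U$ an independent
uniform angle. For this field $X_{\mathbf0}^2$ is $\mathcal T$-measurable, so
\eqref{mix} fails.

\medskip

\textbf{Example 3.} Let $(D_k)$ be a stationary sequence of martingale
differences with $\E D_0^2=1$, which is mixing in the sense of ergodic theory.
Set $X_{u_\ell}=D_\ell$, for any enumeration. The covariances of the sequence
$\min(D_k^2,M)$ tend to zero, so its average over any $n$ distinct indices has
variance $o(1)$, uniformly in the indices. Letting $M\to\infty$ gives
$\max_i\E|r_i(S_n)-1|\to0$. By Theorem \ref{semi}, $\F^{\X_n}\Rightarrow G$ in
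probability, whatever the order in which the matrix is filled.

\section{Proofs}

We use the following facts on real symmetric $n\times n$ matrices (see Bai and
Silverstein, 2010, Appendix A).
\begin{itemize}
\item If $A[I]=B[I]$, then $\sup|\F^A-\F^B|\le|I^c|/n$, by interlacing.
\item $d(\F^A,\F^B)^3\le n^{-1}\|A-B\|_2^2$.
\item If $\|D\|\le1$, the ordered singular values of $DAD$ are at most those of $A$.
\end{itemize}
Lemma \ref{profiles} gives the analogous facts for profiles. For $R>0$ put
\[
\tau_R(F)=\int\frac{x^2}{R^2+x^2}\,dF(x).
\]
A sequence $(F_n)$ is tight if and only if $\lim_R\limsup_n\tau_R(F_n)=0$. We also
use a standard consequence of Helly's theorem and analyticity. If $(F_n)$ is tight
and the Stieltjes transforms of $F_n$ and $F_n'$ differ by $o(1)$ at each point of
a set with an accumulation point in $\mathbb C^+$, then $d(F_n,F_n')\to0$.

\subsection{Proof of Theorems \ref{main} and \ref{nomoment}}

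We first explain why (ii) follows from (i), for any subfamily of \eqref{four}. The
proof of (i) works when $n$ runs through any infinite set. Under the hypotheses of
(ii), every infinite set of integers has an infinite subset along which the
hypotheses hold a.s. Let $\Delta_n$ be the largest mutual distance, and let $F_n$
be the sequence with tight expectations. By (i),
$\Delta_n\one_{F_n\in\mathcal K}\to0$ in probability for every weakly compact set
$\mathcal K$. Since $\sup_n\PP(F_n\notin\mathcal K)$ can be made arbitrarily small,
(ii) follows. The last assertion of Theorem \ref{main} follows from (i) and (ii).

We now prove (i). Write $\xi_{ij}=X_{ij}/\sqrt n$. Conditions \eqref{mart} and
\eqref{L} imply \eqref{N}, by Markov's inequality and the bound
$(\E_{ij}\xi_{ij}\one_{|\xi_{ij}|\le1})^2\le\E_{ij}\xi_{ij}^2\one_{|\xi_{ij}|>1}$.
So in both theorems \eqref{N} holds a.s., and
\[
(V_n)_{ij}=\E_{ij}\xi_{ij}^2\one_{|\xi_{ij}|\le1}+w_{ij},\qquad
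w_{ij}\ge0,\qquad\sum_{i,j}w_{ij}=o(n)\ \text{ a.s.}
\]

\emph{Step 1: truncation.} By a diagonal argument there are nonrandom numbers
$\theta_n\le1/2$ with $\theta_n\to0$ such that
$p_{ij}=\PP_{ij}(|\xi_{ij}|>\theta_n/2)$ satisfies $\sum p_{ij}=o(n)$ a.s. Since
$1+(e-1)p\le e^{2p}$,
\[
\E\exp\sum_{j\le i}\big(\one_{|\xi_{ij}|>\theta_n/2}-2p_{ij}\big)\le1 .
\]
By the Borel--Cantelli lemma, a.s.\ only $o(n)$ entries of $\X_n$ exceed
$\theta_n/2$ in modulus.

Let $T_{ij}=\xi_{ij}\one_{|\xi_{ij}|\le\theta_n/2}$ and $b_{ij}=\E_{ij}T_{ij}$. Then
$|b_{ij}|\le|\E_{ij}\xi_{ij}\one_{|\xi_{ij}|\le1}|+p_{ij}$, so
$\sum b_{ij}^2=o(n)$. Let $H_n$ have entries $H_{ij}=T_{ij}-b_{ij}$ off the
diagonal and $0$ on it. It is a martingale matrix bounded by $\theta_n$. Put
$S_n'=H_n^{\circ2}$ and $V_n'=(\E_{ij}H_{ij}^2)$.

The matrices $\X_n$ and $T$ agree outside $o(n)$ rows and columns, and
$\|T-H_n\|_2^2=o(n)$. Moreover
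\[
0\le(V_n-V_n')_{ij}\le w_{ij}+p_{ij}+b_{ij}^2+\theta_n^2\one_{i=j}.
\]
By Lemma \ref{profiles}(a,b), the distances $d(\F^{\X_n},\F^{H_n})$,
$d(\F_{S_n},\F_{S_n'})$ and $d(\F_{V_n},\F_{V_n'})$ tend to $0$ a.s.

\emph{Step 2: comparison of the two profiles.} By Lemma \ref{cutlemma}, a.s.\ for
all large $n$ and all $I,J$,
\[
\Big|\sum_{I\times J}(S_n'-V_n')_{ij}\Big|\le\theta_n\sum_{I\times J}(V_n')_{ij}+8\theta_nn .
\]
By Lemma \ref{profiles}(e), $\F_{S_n'}$ and $\F_{V_n'}$ are therefore tight along
the same subsequences. Fix such a subsequence and $\delta>0$. There are $K$ and
sets $I_n$ with $|I_n^c|\le\delta n$ such that $S_n'[I_n]$ and $V_n'[I_n]$ have row
sums at most $K$. Then $\|S_n'[I_n]-V_n'[I_n]\|_\square\le\theta_n(K+8)n$. Lemma
\ref{profiles}(d,a) gives $\limsup d(\F_{S_n'},\F_{V_n'})\le2\delta$. Hence this
distance tends to $0$.

\emph{Step 3: comparison of the matrix with its profile.} Apply Theorem
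\ref{ineq} with $x=2n$ to $H_n[I]/\sqrt K$, for each of the $2^n$ nonrandom sets
$I$, each integer $K\ge1$, and each $z$ with rational coordinates and $\Ima z\ge8$.
For fixed $K$ and $z$, the exceptional probabilities $2^ne^{-2n}$ are summable. So,
almost surely, for every $K$,
\[
\max\big\{d(\F^{H_n[I]},\F_{S_n'[I]}):\ r(S_n'[I])\le K\big\}\to0 .
\]
Along a subsequence on which $\F_{S_n'}$ is tight, we choose $I_n$ as in Step 2
and obtain $d(\F^{H_n},\F_{S_n'})\to0$.

For the converse, apply Proposition \ref{tight} to $H_n/R$, for all integers
$R\ge1$ and all $\delta=1/k$, and use the Borel--Cantelli lemma. Consider a
subsequence on which $\F^{H_n}$ is tight, and fix $\delta$. For a suitable $R$,
the matrices $H_n/R$ have at most $\rho n$ eigenvalues outside $[-\rho,\rho]$,
where $\rho=\rho(\delta)$. Hence
$\tau_R(\F_{S_n'})=\tau_1(\F_{S_n'/R^2})<\delta$ eventually. So $\F_{S_n'}$ is tight
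along this subsequence.

We have now proved (i), and hence (ii), for the first three sequences in
\eqref{four}.

\emph{Step 4: the Gaussian matrix.} We condition on all the filtrations. Since
$(V_n)_{ij}\le\theta_n^2+p_{ij}+w_{ij}$, we may treat $V_n$ as a nonrandom profile
such that
\begin{equation}\label{small}
\frac1n\sum_{i,j}\big((V_n)_{ij}-\varepsilon\big)_+\to0\quad\text{for every }\varepsilon>0 .
\end{equation}
Let $\bar F_n=\E\F^{\Y_n}$. The $n$ rows of the lower triangle are independent,
and changing one of them changes $\F^{\Y_n}(x)$ by at most $1/n$. The bounded
differences inequality, applied at the quantiles of $\bar F_n$ and to the left
limits there, gives $\sup|\F^{\Y_n}-\bar F_n|\to0$ a.s.

Suppose that $\F_{V_n}$ is tight along a subsequence. Choose $I_n$ with
$|I_n^c|\le\delta n$ and $r(V_n[I_n])\le K$. A centered normal variable $Y$ of
variance $v$ satisfies
$\E Y^2\one_{|Y|>t}\le6\varepsilon v/t^2+2(v-\varepsilon)_+$. By \eqref{small},
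$\Y_n[I_n]$ therefore satisfies the Lindeberg condition. The part of (ii) already
proved gives $d(\F^{\Y_n[I_n]},\F_{V_n[I_n]})\to0$ in probability. Since $\delta$ is
arbitrary, $d(\bar F_n,\F_{V_n})\to0$.

It remains to show that tightness of $\bar F_n$ implies that of $\F_{V_n}$. Take
the numbers $q_k$ of \eqref{imag} for the profile $V_n$, with $R=1$. Put
$D=\diag(\sqrt{q_k})$ and $Z=D\Y_nD$. The variance profile of $Z$ has row sums
$1-q_k\le1$. Let $c_2$ and $c_4$ be the second and fourth moments of $\E\F^Z$. Then
$c_2=\tau_1(\F_{V_n})$, and Wick's formula gives
$c_4\le4n^{-1}\sum(1-q_k)^2\le4c_2$. By the Cauchy--Schwarz inequality,
$c_2^2\le\tau_1(\E\F^Z)(c_2+c_4)$. Hence
\[
\tau_1(\F_{V_n})\le5\tau_1(\E\F^Z)\le5\tau_1(\bar F_n).
\]
By scaling the same holds for every $\tau_R$, which finishes the proof.
$\lozenge$

\subsection{Proof of Theorem \ref{ineq}}

We may assume $\theta\le1/2$, since the sum in the theorem is at most $n/16$. All
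constants in this proof are absolute.

Let $H$ be real symmetric with $r(H^{\circ2})\le4$, and let $w\in\mathbb C^n$ with
$\Ima w_k\ge6$ for all $k$. Put $\mu_k=-1/w_k$ and
\[
\Gamma(H,w)=\big(H-\diag(w-H^{\circ2}\mu)\big)^{-1},\qquad
f(H,w)=\big(\Gamma(H,w)_{kk}-\mu_k\big)_{k\in[n]} .
\]
Since $|(H^{\circ2}\mu)_k|\le2/3$, we have $\|\Gamma\|\le1/5$, and the Euclidean
norm of $f$ satisfies $|f|\le\sqrt n$. If $H'$ is another such matrix, then
$|(H^{\circ2}\mu-H'^{\circ2}\mu)_k|$ is at most $2/3$ times the distance between
the $k$th rows of $H$ and $H'$. The resolvent identity then gives
\begin{equation}\label{lip}
|f(H,w)-f(H',w)|\le\|H-H'\|_2 .
\end{equation}
For the random choice $w=(z+(H^{\circ2}m(z))_k)_k$ we have $\mu=m(z)$ and
$\Gamma=(H-z)^{-1}$. So the sum in the theorem is $|f(H,w)|^2$ for this $w$.

\emph{Step 1: a martingale close to $\Gamma$.} Let $w$ be nonrandom. Let $H$ be a
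martingale matrix bounded by $\theta\le1$, with $r(H^{\circ2})\le4$ a.s. We claim
that
\begin{equation}\label{step1}
\E|f(H,w)|^2\ll\theta^2n .
\end{equation}
Let $\xi_\ell=H_{ij}$ be the $\ell$th entry, $1\le\ell\le N=n(n-1)/2$, and put
$\Delta_\ell=\xi_\ell(e_ie_j^T+e_je_i^T)$. Define complex symmetric matrices by
\[
M_0=\diag(\mu),\qquad M_\ell=M_{\ell-1}-M_{\ell-1}\Delta_\ell M_{\ell-1}.
\]
We show by induction that $M_\ell$ is invertible and $\|M_\ell\|\le1/2$. If this
holds up to time $\ell-1$, a Neumann series gives
\[
M_\ell^{-1}=M_{\ell-1}^{-1}+\Delta_\ell+R_\ell,\qquad
R_\ell=\sum_{s\ge1}\Delta_\ell(M_{\ell-1}\Delta_\ell)^s .
\]
The matrix $R_\ell$ is supported on $\{i,j\}^2$, and
\begin{equation}\label{Rl}
\|R_\ell\|\le\xi_\ell^2,\qquad
|(R_\ell)_{ii}-\xi_\ell^2(M_{\ell-1})_{jj}|\le|\xi_\ell|^3 ,
\end{equation}
and likewise with $i$ and $j$ exchanged. For every vector $x$ we have
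$\sum_{i>j}H_{ij}^2(|x_i|^2+|x_j|^2)\le4|x|^2$. By the Cauchy--Schwarz inequality,
it follows that $\|\sum_{t\le\ell}R_t\|\le4$. Now
\[
M_\ell^{-1}=\sum_{t\le\ell}\Delta_t-\diag(w)+\sum_{t\le\ell}R_t ,
\]
where the first sum is real symmetric and $\Ima w_k\ge6$. Hence
$|M_\ell^{-1}x|\ge2|x|$ for all $x$, which completes the induction.

Thus $(M_\ell)$ is a bounded martingale. Fix $k$, and put
\[
h_k=\max_\ell|(M_\ell)_{kk}-\mu_k|,\qquad a_i=\max_\ell|(M_\ell)_{ki}|^2 .
\]
The increments of $(M_\ell)_{kk}$ are
$-2\xi_\ell(M_{\ell-1})_{ki}(M_{\ell-1})_{kj}$, and each pair $\{i,j\}$ occurs
exactly once. Doob's inequality and Lemma \ref{doob}, applied to the $k$th row of
$M_\ell$, give
\[
\E h_k^2\le16\theta^2\,\E\sum_{i>j}a_ia_j\le8\theta^2\,\E\Big(\sum_ia_i\Big)^2\ll\theta^2 .
\]
Finally write $M_N^{-1}=\Gamma^{-1}+R$. By \eqref{Rl}, $|R_{ij}|\le H_{ij}^2$ for
$i\ne j$, and $|R_{ii}|\le\sum_jH_{ij}^2(h_j+\theta)$. Since $\|H^{\circ2}\|\le4$,
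\[
\|R\|_2^2\le4\theta^2n+16\sum_j(h_j+\theta)^2 .
\]
As $\Gamma-M_N=\Gamma RM_N$, we get $|f|\le(\sum h_k^2)^{1/2}+\|R\|_2$. This proves
\eqref{step1}.

\emph{Step 2: a deviation bound for fixed $w$.} Now let $H$ be as in the theorem.
We claim that, for an absolute constant $C_1$ and all $x\ge0$,
\begin{equation}\label{step2}
\PP\big(r(H^{\circ2})\le1,\ |f(H,w)|^2>C_1\theta^2(n+x)\big)\le e^{-x}.
\end{equation}
Suppose that this event $A$ has probability greater than $e^{-x}$. Let
$\Q=\PP(\,\cdot\,|A)$, and let $H'$ be the matrix given by Lemma \ref{condition}.
We use \eqref{lip} and apply \eqref{step1} to $H'$ under $\Q$. This gives
\[
\E_\Q|f(H,w)|^2\le2\E_\Q|f(H',w)|^2+2\E_\Q\|H-H'\|_2^2\le C_0\theta^2(n+x),
\]
where $C_0$ does not depend on $C_1$. For $C_1=C_0$ this contradicts the definition
of $A$.

\emph{Step 3: uniformity in $w$.} For $s\ge0$ let
\[
\Omega_s=\{w:\ \max_k|w_k-z|\le2-2^{-s}\},\qquad
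\phi_s=\sup_{w\in\Omega_s}|f(H,w)| .
\]
Take a $2^{-s-2}$-net $\mathcal N_s\subset\Omega_s$ for the sup-norm, with at most
$e^{C_2(s+1)n}$ points. Apply \eqref{step2} at each point of $\mathcal N_s$, with
$x+(C_2+1)(s+1)n$ in place of $x$. Outside an event of probability at most
$e^{-x}$, the condition $r(H^{\circ2})\le1$ then implies
\[
\max_{w\in\mathcal N_s}|f(H,w)|\ll\theta\sqrt{(s+1)(n+x)}\qquad\text{for all }s\ge0 .
\]
The map $f(H,\cdot)$ is holomorphic. By Cauchy's estimate it is Lipschitz on the
convex set $\Omega_s$, for the sup-norm, with constant $2^{s+1}\phi_{s+1}$.
Therefore $\phi_s\le\max_{\mathcal N_s}|f|+\phi_{s+1}/2$. Since
$\phi_s\le\sqrt n$ for all $s$, iteration gives
\[
\phi_0\le\sum_{s\ge0}2^{-s}\max_{\mathcal N_s}|f|\ll\theta\sqrt{n+x}.
\]
When $r(H^{\circ2})\le1$, the random point $w$ defined after \eqref{lip} lies in
$\Omega_0$. The theorem follows. $\lozenge$

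\subsection{Proof of Corollary \ref{det}}

By passing to subsequences, it suffices to prove the first assertion in the almost
sure case. By \eqref{bound} and \eqref{cut}, the entries of $V_n$ and of
$\Sigma_n$ have sum $O(n)$. So we can delete at most $\delta n$ indices to make
the row sums of both profiles bounded. Lemma \ref{profiles}(a,d,e) shows that both
sequences are tight and that $d(\F_{V_n},\F_{\Sigma_n})\to0$. Theorem \ref{main}
now applies.

Next assume \eqref{bound}, \eqref{mix} and the usual Lindeberg condition. Fix
$a\ge1$ and $\varepsilon\in(0,1)$. For $j\le i$, let
$\mathcal G_{ij}\subset\cF_{ij}^a$ be generated by the $X_{kl}$ with
$l\le k\le i-a$ and the $X_{il}$ with $l\le j-a$. Define symmetric matrices by
\[
Z_{ij}=n^{-1}X_{ij}^2\one_{|X_{ij}|\le\varepsilon\sqrt n},\qquad
Z'_{ij}=\E_{ij}Z_{ij},\qquad Z''_{ij}=\E(Z_{ij}|\mathcal G_{ij}).
\]
Split the pairs $(i,j)$ into $a^2$ classes according to their residues modulo $a$.
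Within one class, in lexicographic order, the $\mathcal G_{ij}$ increase, and each
entry is measurable with respect to the next $\sigma$-field. We apply Lemma
\ref{cutlemma} to each class, and also to the original filtration. Outside an
event of probability at most $(a^2+1)e^{-n}$,
\[
\|Z'-Z''\|_\square\le\varepsilon\sum_{i,j}(Z'_{ij}+Z''_{ij})+8(a^2+1)\varepsilon n .
\]
By \eqref{bound}, the right side has expectation $\ll a^2\varepsilon n$. The
Lindeberg condition gives $\E\|V_n-Z'\|_\square=o(n)$. Together with the
contraction property of conditional expectation, it also gives
\[
\E\|Z''-\Sigma_n\|_\square\le\frac2n\sum_{j\le i}
\E\big|\E(X_{ij}^2|\cF_{ij}^a)-\sigma_{ij}^2\big|+o(n).
\]
Letting $n\to\infty$, then $\varepsilon\to0$, then $a\to\infty$, we obtain
\eqref{cut} in probability. Finally, the Lindeberg condition implies \eqref{small}
for $\Sigma_n$. So Step 4 of Section 4.1 applies to $n^{-1/2}(\sigma_{ij}g_{ij})$.
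$\lozenge$

\subsection{Proof of Theorems \ref{semi} and \ref{MP}}

For Theorem \ref{semi}, put $N=n$ and let $S^0$ have all entries equal to $1/n$.
Then $\F_{S^0}=G$. For Theorem \ref{MP}, put $N=p+n$ and apply Theorem \ref{main} to
\[
\mathbf B_N=\frac1{\sqrt n}\begin{pmatrix}0&\mathbf X\\ \mathbf X^T&0\end{pmatrix}.
\]
In this case let $S^0$ equal $1/n$ on the two off-diagonal blocks and $0$
elsewhere. The eigenvalues of $\mathbf B_N$ are the singular values of
$\mathbf X/\sqrt n$ with both signs, together with $|n-p|$ zeros. So
$\F^{\mathbf X\mathbf X^T/n}\Rightarrow\tilde G_y$ is equivalent to
$\F^{\mathbf B_N}\Rightarrow\lim\F_{S^0}$.

In both cases $\F_{S^0}$ converges to a compactly supported law, and the row sums
$t_i=r_i(S^0)$ are bounded away from $0$ and $\infty$. By Theorems \ref{main} and
\ref{nomoment}, and by the subsequence criterion for convergence in probability,
it suffices to prove the following deterministic statement. If the profiles $S$
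vanish wherever $S^0$ does, then
\begin{equation}\label{flat}
d(\F_S,\F_{S^0})\to0\quad\Longleftrightarrow\quad
\min_I\frac1N\sum_{i=1}^N|r_i(S[I])-t_i|\to0 .
\end{equation}

Suppose that the minimum tends to $0$, and let $I$ attain it. Then $|I^c|=o(N)$.
The rows with $r_i(S[I])>2t_i$ are $o(N)$ in number and have total sum $o(N)$.
Removing them from $I$, we may assume that $r_i(S[I])\le2t_i$ for all $i$. The
solution $m^0$ of \eqref{qve} for $S^0$ is constant on each block. Hence
\[
|((S[I]-S^0)m^0)_i|\le|r_i(S[I])-t_i|/\Ima z ,
\]
and Lemma \ref{profiles}(d,a) gives $d(\F_S,\F_{S^0})\to0$.

For the converse we compare second and fourth moments, as Chin (2021) does. Fix
$\delta>0$. By tightness there are $K$ and sets $I$ with $|I^c|\le\delta N$ and
$r(S[I])\le K$. Choose $b$, independent of $\delta$, such that every $\F_{S^0}$ is
carried by $[-b+1,b-1]$. The laws $\F_{S[I]}$ are carried by
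$[-2\sqrt K,2\sqrt K]$, and by Lemma \ref{profiles}(c) their mass outside $[-b,b]$
tends to $0$. Also $\sup|\F_{S[I]}-\F_S|\le\delta$. Therefore the second and fourth
moments of $\F_{S[I]}$ differ from those of $\F_{S^0}$ by $O(\delta)+o(1)$, where
the constant in $O(\delta)$ does not depend on $K$.

Write $r_i=r_i(S[I])$. We have $\sum r_it_i=c\sum r_i$ and $\sum t_i^2=c\sum t_i$.
Here $c=1$ in the first case. In the second case $c=(1+p/n)/2$, because the two
blocks of rows have the same total sum. By Lemma \ref{profiles}(f),
\[
\frac1N\sum_i(r_i-t_i)^2=\frac1N\sum_i(r_i^2-t_i^2)-\frac{2c}N\sum_i(r_i-t_i)
=O(\delta)+o(1).
\]
Since $\delta$ is arbitrary, \eqref{flat} follows. $\lozenge$

\subsection{Proof of Theorem \ref{stat}}

We use the lexicographic order and condition on the whole lexicographic past. We
also use Wiener's ergodic theorem: the averages of an integrable stationary field
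over $[n]^2$ converge a.s.\ and in $\mathbb L^1$ to the conditional expectation
given the invariant $\sigma$-field (Krengel, 1985, Chapter 6). A rectangle
$[p]\times[n]$ lies in a square of side $O(n)$, which suffices for all the upper
bounds below. Apply the theorem to $X_{ij}^2\one_{|X_{ij}|>M}$ and to its
conditional expectation given the past, and let $M\to\infty$. This shows that
\eqref{L} holds a.s., and that
\begin{equation}\label{UI}
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1{n^2}\sum_{i,j\in[n]}X_{ij}^2\one_{|X_{ij}|>M}=0\quad\text{a.s.}
\end{equation}

\emph{Proof of (b).} By \eqref{UI}, any $o(n)$ rows and columns contribute $o(n^2)$
to $\sum X_{ij}^2$. So we may take $I$ and $J$ to be the full index sets in
\eqref{rows} and \eqref{rowscols}.

Put $e_{ij}=X_{ij}^2-A_i$ and $e^L_{ij}=L^{-1}\sum_{l=0}^{L-1}e_{i,j+l}$. Then
\[
\sum_{i=1}^n\Big|\sum_{j=1}^ie_{ij}\Big|\le\sum_{i,j\in[n]}|e^L_{ij}|
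+\sum_{l=0}^{L}\sum_{i=1}^n(|e_{il}|+|e_{i,i+l}|).
\]
The last term is $O(n)$ a.s.\ by Birkhoff's theorem, and $\E|e^L_{00}|\to0$ as
$L\to\infty$. Hence the left side is $o(n^2)$ a.s. The same argument applies to
columns and to rectangles. It follows that
\[
\frac1n\sum_{i=1}^n\Big|r_i(S_n)-\frac inA_i-\Big(1-\frac in\Big)B_i\Big|\to0\quad\text{a.s.}
\]
So \eqref{rows} holds a.s.\ if and only if
$n^{-1}\sum_i|\frac inA_i+(1-\frac in)B_i-1|\to0$ a.s. The sequence $(A_i,B_i)$ is
stationary. These averages are therefore uniformly integrable, and their
expectations tend to $\int_0^1\E|tA_0+(1-t)B_0-1|\,dt$. Thus \eqref{rows} holds a.s.\
exactly when $A_0=B_0=1$ a.s. Similarly, \eqref{rowscols} reduces to
$p^{-1}\sum_i|A_i-1|+n^{-1}\sum_j|B_j-1|\to0$, which gives the same condition.

\emph{Proof of (a).} By Theorem \ref{main}, it suffices to show that $\F_{S_n}$ is
a.s.\ a Cauchy sequence for the complete metric $d$. Approximate $X_{ij}^2$ in
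$\mathbb L^1$ by a nonnegative function $f_{ij}$ of $X_{ij}$ taking finitely many
values. By Lemma \ref{profiles}(b) and the ergodic theorem, it is enough to treat
the symmetric profile with entries $f_{ij}/n$ for $j\le i$. Its row sums are
bounded. So we need only show that its Stieltjes transform $s_n(z)$ converges a.s.,
for each fixed $z$ with large imaginary part. This property depends only on the
law of the field $f$.

Fix $\delta>0$, and take $\alpha$, $\beta$, $\varphi$ and $L$ from Lemma
\ref{labels}. Tile the triangle $1\le j\le i\le n$ by $L\times L$ squares, leaving
$O(Ln)$ sites uncovered, and apply the ergodic theorem to the cut norms of
$f_{ij}-\varphi(\alpha_i,\beta_j)$ on these squares. By Lemma \ref{profiles}(d),
replacing $f_{ij}$ by $\varphi(\alpha_i,\beta_j)$ changes $s_n(z)$ by a quantity
whose $\limsup$ has expectation $O(\delta)$.

Next cut $[n]$ into $q$ intervals of almost equal length, and set the profile to
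zero on the $q$ diagonal blocks. This changes $s_n(z)$ by $O(1/q)$. Define the type
of $i$ to be its interval together with $(\alpha_i,\beta_i)$. The new value of
$nS_{ij}$ is a fixed function of the types of $i$ and $j$. The frequencies of the
types converge a.s.\ by Birkhoff's theorem. By uniqueness, the solution of
\eqref{qve} depends only on the type. So it solves a finite system whose
coefficients converge. For large $\Ima z$ this system is a uniform contraction,
and its solution converges.

Thus $\E\limsup_{n,n'}|s_n(z)-s_{n'}(z)|\ll\delta+1/q$, so this expectation is
zero. For $\mathbf B_N$ the proof is the same, with type $\alpha_i$ for the rows,
type $\beta_j$ for the columns, and no need for intervals. $\lozenge$

\section{Technical Results}

The following proposition is what allows us to remove \eqref{bound}. Its proof
uses only \eqref{imag} below. We rescale the rows so that their lengths are at
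most one. The scaling factors depend on the whole matrix and carry too much
information to be conditioned on at once. We therefore treat the entries scale by
scale.

\begin{proposition}\label{tight}
For each $\delta\in(0,1)$ there is $\rho\in(0,1/2]$ with the following property.
For every $n\times n$ martingale matrix $H$ bounded by $\rho$, the event
\[
A=\{H\text{ has at most }\rho n\text{ eigenvalues outside }[-\rho,\rho]\}
\cap\{\tau_1(\F_{H^{\circ2}})\ge\delta\}
\]
has probability at most $e^{-n}$.
\end{proposition}

\noindent\textbf{Proof.} Suppose that $\PP(A)>e^{-n}$, and let
$\Q=\PP(\,\cdot\,|A)$. Put $\gamma=\delta/100$ and $K=8/\gamma$. The constants
implied by $\ll$ may depend on $\delta$, but not on $\rho$ or $n$.

\emph{Step 1: rescaling.} Take the numbers $q_k$ of \eqref{imag} for $H^{\circ2}$,
with $R=1$. Let $d_k$ be the largest element of $\{1,\frac12,\frac14,\dots\}$ not
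exceeding $\sqrt{q_k}$, and put $B_{ij}=d_id_jH_{ij}$. By \eqref{imag}, the rows of
$B$ have length at most $1$, and $\|B\|_2^2\ge\delta n/16$ on $A$. The singular
values of $B$ are at most those of $H$. So on $A$, by H\"older's inequality,
\begin{equation}\label{lowrank}
\|B\|_{4/3}\le(\rho n)^{1/4}\|B\|_2+\rho n^{3/4}\le2\rho^{1/4}n^{3/4}.
\end{equation}
We shall construct a random symmetric matrix $W$ such that, for small $\rho$,
\begin{equation}\label{goal}
\E_\Q\Tr(BW)\ge\gamma n/2\qquad\text{and}\qquad\E_\Q\Tr W^4\ll n .
\end{equation}
Since $\Tr(BW)\le\|B\|_{4/3}\|W\|_4$, \eqref{lowrank} and \eqref{goal} give
$\gamma\ll\rho^{1/4}$. This is false for small $\rho$.

\emph{Step 2: construction of $W$.} For $a\ge0$ let
\[
\theta_a=\rho^{2^a},\qquad B^a_{ij}=B_{ij}\one_{\theta_{a+1}<|B_{ij}|\le\theta_a}.
\]
Note that $\sum_a\theta_a^c\to0$ as $\rho\to0$, for each $c>0$. There is a finite
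nonrandom set $\mathcal A$ of indices, all congruent modulo $5$, such that
$\sum_{a\in\mathcal A}\E_\Q\|B^a\|_2^2\ge\gamma n$. From now on $a$ and $b$ range
over $\mathcal A$.

The vector $d^a=(d_k\one_{d_k>\theta_{a+1}})_k$ takes at most
$(2+2\log_2(1/\theta_a))^n$ values, and $B^a_{ij}$ is a function of $d^a$ and
$H_{ij}$. If $H_{ij}$ is the $\ell$th entry, put
\[
C^a_{ij}=C^a_{ji}=\E_\Q\big(B^a_{ij}\,\big|\,\cF_{\ell-1}\vee\sigma(d^a)\big),
\]
and put $C^a_{ii}=0$. Then $|C^a_{ij}|\le\theta_a$, and $C^a_{ij}=0$ when
$d_i^ad_j^a=0$. Let $I$ be the set of indices $k$ such that
\[
\sum_a\sum_l(C^a_{kl})^2\le K\qquad\text{and}\qquad
\sum_l|C^a_{kl}|\le\theta_a^{-4}\ \text{ for all }a .
\]
We have $\sum_a\sum_l(B_{kl}^a)^2\le1$ and $\sum_l|B^a_{kl}|\le\theta_a^{-2}$.
Jensen's and Markov's inequalities therefore give
$\E_\Q|I^c|\le n(K^{-1}+\sum_a\theta_a^2)$. Set
\[
W^a=(B^a-C^a)[I],\qquad W=\sum_aW^a .
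\]

\emph{Step 3: the first inequality in \eqref{goal}.} Fix $a$, a set $J\subset[n]$
and a possible value $\lambda$ of $d^a$. On $\{d^a=\lambda\}$, the variable
$C^a_{ij}$ coincides $\Q$-a.s.\ with an $\cF_{\ell-1}$-measurable variable
$C^{a,\lambda}_{ij}$ bounded by $\theta_a$. The variables
\[
x_{ij}=\theta_a^{-1}\lambda_i\lambda_jH_{ij}C_{ij}^{a,\lambda}\one_{i,j\in J},\qquad i>j,
\]
are martingale differences under $\PP$, bounded by $1/2$. Since $e^{x-x^2}\le1+x$
for $|x|\le1/2$, we get $\E\exp\sum(x_{ij}-x_{ij}^2)\le1$. On $\{d^a=\lambda\}$ we
have, $\Q$-a.s., $\sum x_{ij}^2\le n$ and
$\sum x_{ij}=(2\theta_a)^{-1}\Tr(B\,C^a[J])$. Sum over $J$ and $\lambda$, and use
$\Q\le e^n\PP$. This yields
\[
\E_\Q\exp\Big(\frac1{2\theta_a}\max_J\Tr(B\,C^a[J])\Big)
\le e^{2n}\big(4+4\log_2(1/\theta_a)\big)^n .
\]
By Jensen's inequality, $\E_\Q\Tr(B\,C^a[I])\ll\theta_a^{1/2}n$. Also
$\sum_a\Tr(B\,B^a[I])\ge\sum_a\|B^a\|_2^2-2|I^c|$. Hence, for small $\rho$,
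\[
\E_\Q\Tr(BW)\ge\gamma n-\frac{2n}K-O\Big(n\sum_a\theta_a^{1/2}\Big)\ge\frac{\gamma n}2 .
\]

\emph{Step 4: estimates at one scale.} Let $\chi_{ij}$ be the indicator that, in
both rows $i$ and $j$, the squares of the entries of $C^a$ up to and including
position $(i,j)$ of the enumeration have sum at most $K$. Put
$M^a_{ij}=(B^a_{ij}-C^a_{ij})\chi_{ij}$. Under $\Q$, for the filtration enlarged by
$d^a$, this is a martingale matrix bounded by $2\theta_a$. Moreover $M^a[I]=W^a$.
The squared row lengths $r_k^a$ of $M^a$ satisfy
\[
r^a_k\le(1+\sqrt K)^2\ll1,\qquad\E_\Q\sum_kr_k^a\le\E_\Q\|B^a\|_2^2 .
\]
Write $(M^a)^2=\diag(r^a)+N^a$. For $k\ne l$ we have
$N^a_{kl}=\sum_jM^a_{kj}M^a_{jl}$. Order these products by the time at which their
later factor is revealed. They are then martingale differences, with square
function $s_{kl}=\sum_j(M^a_{kj}M^a_{jl})^2$. We have $s_{kl}\ll\theta_a^2$ and
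$\sum_ls_{kl}\ll r_k^a$. Orthogonality and Burkholder's inequality give
\[
\E_\Q\|N^a\|_2^2\ll\E_\Q\|B^a\|_2^2,\qquad
\E_\Q\sum_l(N^a_{kl})^4\ll\E_\Q\sum_ls_{kl}^2\ll\theta_a^2 .
\]
Consequently,
\begin{equation}\label{onescale}
\E_\Q\Tr(W^a)^4\le\E_\Q\Tr(M^a)^4\ll\E_\Q\|B^a\|_2^2,\qquad
\E_\Q\max_l|N^a_{kl}|\ll\theta_a^{1/2}.
\end{equation}

\emph{Step 5: the second inequality in \eqref{goal}.} Let $U_a=\sum_{b<a}W^b$. Each
row of $W^b$ has $\ell^1$-norm at most $2\theta_b^{-4}$, and $b<a$ implies
$b\le a-5$. So each row of $U_a$ has $\ell^1$-norm at most $4\theta_a^{-1/8}$.
Expanding the squared length of row $k$, we obtain
\[
(U_a^2)_{kk}\le\sum_b\sum_l(W^b_{kl})^2+2\sum_b4\theta_b^{-1/8}\cdot2\theta_b\ll1 .
\]
For real symmetric $U$ and $Z$ we have $\Tr(UZUZ)\le\Tr(U^2Z^2)$ and
$2\Tr(UZ^3)\le\Tr(U^2Z^2)+\Tr Z^4$. Hence
\[
\Tr(U+Z)^4-\Tr U^4\le4\Tr(U^3Z)+8\Tr(U^2Z^2)+3\Tr Z^4 .
\]
We take $U=U_a$ and $Z=W^a$. The $\ell^1$ bound gives
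$|\Tr(U_a^3W^a)|\ll\theta_a^{5/8}n$. Since $U_a=U_a[I]$, we also have
\[
\Tr\big(U_a^2(W^a)^2\big)\le\|M^aU_a\|_2^2
=\sum_k(U_a^2)_{kk}\,r^a_k+\Tr(U_a^2N^a)
\ll\sum_kr_k^a+\theta_a^{-1/4}\sum_k\max_l|N^a_{kl}| .
\]
Summing over $a$ and using \eqref{onescale}, we conclude that
\[
\E_\Q\Tr W^4\ll\sum_a\big(\E_\Q\|B^a\|_2^2+\theta_a^{1/4}n\big)\ll n .
\qquad\lozenge
\]

\medskip

We next collect some elementary properties of $\F_S$. Let $R>0$. Since $\nu_k$ is
symmetric, $m_k(\mathrm iR)=\mathrm iq_k/R$ with
$q_k=\int R^2(R^2+x^2)^{-1}\nu_k(dx)\in(0,1]$. Then \eqref{qve} becomes
\begin{equation}\label{imag}
\sum_lq_kS_{kl}q_l=R^2(1-q_k),\qquad\text{and}\qquad
\frac1n\sum_k(1-q_k)=\tau_R(\F_S).
\end{equation}

\begin{lemma}\label{profiles}
Let $S$ and $S'$ be $n\times n$ profiles, with solutions $m$ and $m'$ of \eqref{qve}.

(a) If $S[I]=S'[I]$, then $\sup|\F_S-\F_{S'}|\le|I^c|/n$.

(b) $d(\F_S,\F_{S'})^3\le n^{-1}\sum\big(S_{ij}^{1/2}-S_{ij}'^{\,1/2}\big)^2
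\le n^{-1}\sum|S_{ij}-S'_{ij}|$.

(c) The mass of $\{|x|>t\}$ under $\F_{S[I]}$ is at most the mass of $\{|x|\ge t\}$
under $\F_S$.

(d) If $\eta=\Ima z$ satisfies $\eta^2\ge2r(S)$, then
\[
\sum_i|m_i-m_i'|\le2\eta^{-2}\sum_i|((S-S')m')_i|\ll\eta^{-3}\|S-S'\|_\square .
\]

(e) A sequence $\F_{S_n}$ is tight if and only if, for each $\delta>0$, there are
$K$ and sets $I_n$ with $|I_n^c|\le\delta n$ and $r(S_n[I_n])\le K$. The last
condition may be replaced by $\sum_{I_n\times I_n}(S_n)_{ij}\le Kn$.

(f) The second and fourth moments of $\F_S$ are $n^{-1}\sum r_i(S)$ and
$2n^{-1}\sum r_i(S)^2$.
\end{lemma}

\noindent\textbf{Proof.} Consider the $nk\times nk$ symmetric matrix with
independent centered Gaussian entries, of variance $S_{ij}/k$ in block $(i,j)$. As
$k\to\infty$ its spectral distribution converges to $\F_S$ (Shlyakhtenko, 1996).
Use the same Gaussian variables for the different profiles. Then (a), (b) and (c)
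follow from the three matrix facts recalled at the start of Section 4.

For (d), use the identity $m_i-m_i'=m_im_i'\,(S(m-m')+(S-S')m')_i$ and the bounds
$|m_i|,|m_i'|\le1/\eta$. For the last inequality, note that
$\sum_i|(Ax)_i|\le4\|A\|_\square$ when $A$ is real and $x\in[-1,1]^n$.

In (e), the condition is sufficient by (a) and the bound on the support. For
necessity, take $I=\{k:q_k\ge1/2\}$ in \eqref{imag}. Then
$|I^c|\le2n\tau_R(\F_S)$ and $r(S[I])\le2R^2$. The two forms of the condition are
equivalent by Markov's inequality.

Finally, (f) follows by expanding \eqref{qve} at infinity:
\[
-m_i=z^{-1}+r_iz^{-3}+\Big(r_i^2+\sum_jS_{ij}r_j\Big)z^{-5}+\cdots .\qquad\lozenge
\]

\begin{lemma}\label{condition}
Let $H$ be a martingale matrix bounded by $\theta$. Let
$A\subset\{r(H^{\circ2})\le1\}$ satisfy $\PP(A)\ge e^{-x}$, and let
$\Q=\PP(\,\cdot\,|A)$. Under $\Q$ there is a martingale matrix $H'$, bounded by
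$2\theta$, such that $r(H'^{\circ2})\le4$ and $\E_\Q\|H-H'\|_2^2\le12\theta^2x$.
\end{lemma}

\noindent\textbf{Proof.} Let $\xi_\ell$ be the $\ell$th entry of $H$, and let
$b_\ell$ be an $\cF_{\ell-1}$-measurable version of $\E_\Q(\xi_\ell|\cF_{\ell-1})$
bounded by $\theta$. Put $Z=\theta^{-2}\sum(b_\ell\xi_\ell-b_\ell^2/2)$. Hoeffding's
lemma gives $\E e^Z\le1$ under $\PP$. By Jensen's inequality,
\[
\frac1{2\theta^2}\E_\Q\sum_\ell b_\ell^2=\E_\Q Z\le\log\E_\Q e^Z\le x .
\]
Let $\chi_\ell$ be the indicator that, in both rows containing the $\ell$th entry,
the $b_t^2$ with $t\le\ell$ have sum at most $1$. It is predictable. Let $H'$ have
entries $(\xi_\ell-b_\ell)\chi_\ell$. Its rows have length at most $2$, $\Q$-a.s.
The entries with $\chi_\ell=0$ lie in at most $2\sum b_\ell^2$ rows and the
corresponding columns, and the rows of $H$ have length at most $1$. Hence
$\|H-H'\|_2^2\le6\sum b_\ell^2$. $\lozenge$

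\medskip

The next lemma is a case of the vector-valued Doob inequality. We include the
usual proof, by Garsia's argument.

\begin{lemma}\label{doob}
If $(Z_\ell)_{0\le\ell\le N}$ is a martingale in $\mathbb C^n$ with $|Z_\ell|\le1$,
then $\E\big(\sum_i\max_\ell|Z_\ell(i)|^2\big)^2\le32$.
\end{lemma}

\noindent\textbf{Proof.} Let $J_\ell=\sum_i\max_{t\le\ell}|Z_t(i)|^2$ and $J_{-1}=0$.
Doob's inequality, applied conditionally to each coordinate, gives
$\E(J_N-J_{\ell-1}|\cF_\ell)\le4$. Since
$J_N^2\le2\sum_\ell(J_\ell-J_{\ell-1})(J_N-J_{\ell-1})$, we obtain
$\E J_N^2\le8\E J_N\le32$. $\lozenge$

\begin{lemma}\label{cutlemma}
Let $\theta\le1$, let $Z_\ell\in[0,\theta^2]$ be adapted to a filtration
$(\cF_\ell)$, and let $\bar Z_\ell=\E(Z_\ell|\cF_{\ell-1})$. Place these variables
at distinct nonrandom positions of the lower triangle, fill the other positions
with zeros, and let $Z$ and $\bar Z$ be the resulting symmetric $n\times n$
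matrices. With probability at least $1-e^{-n}$, for all $I,J\subset[n]$,
\[
\Big|\sum_{I\times J}(Z-\bar Z)_{ij}\Big|\le\theta\sum_{I\times J}\bar Z_{ij}+8\theta n .
\]
\end{lemma}

\noindent\textbf{Proof.} Fix $I$, $J$ and a sign. Write
$\sum_{I\times J}Z_{ij}=\sum c_\ell Z_\ell$ with $c_\ell\in\{0,1,2\}$. Put
$x_\ell=\pm c_\ell Z_\ell/(2\theta)$ and $\bar x_\ell=\E(x_\ell|\cF_{\ell-1})$. Since
$|x_\ell|\le\theta$, we have $e^{x_\ell}\le1+x_\ell+\theta|x_\ell|$. Hence
$\E\exp\sum(x_\ell-\bar x_\ell-\theta|\bar x_\ell|)\le1$, and the exponent exceeds
$4n$ with probability at most $e^{-4n}$. A union bound over the $2\cdot4^n$ choices
completes the proof. $\lozenge$

\medskip

The last lemma is a stationary form of the weak regularity lemma of Frieze and
Kannan (1999). It is closely related to the magic extensions of Host (2009).

\begin{lemma}\label{labels}
Let $(f_{ij})$ be a stationary field taking finitely many values in $[0,M]$, and
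let $\delta>0$. On some probability space there is a stationary field
$(f_{ij},\alpha_i,\beta_j)_{(i,j)\in\mathbb Z^2}$, with finitely many values, whose
first coordinate has the given law and which has the following property. For some
function $\varphi$ with values in $[0,M]$ and some $L\ge1$,
\[
\E\big\|(f_{ij}-\varphi(\alpha_i,\beta_j))_{i,j\in[L]}\big\|_\square\le2\delta L^2 .
\]
\end{lemma}

\noindent\textbf{Proof.} For any such extension of $f$, put
$\varphi(\alpha_0,\beta_0)=\E(f_{00}|\alpha_0,\beta_0)$. Choose the extension so
that $\E\varphi(\alpha_0,\beta_0)^2$ is within $\delta^2$ of its supremum. Write
$e_{ij}=f_{ij}-\varphi(\alpha_i,\beta_j)$, and suppose that the inequality fails
for every $L$.

For each $L$, choose random sequences $\alpha_i'\in\{-1,0,1\}$ and
$\beta_j'\in\{0,1\}$, vanishing outside $[L]$, such that
$\sum e_{ij}\alpha_i'\beta_j'$ equals the cut norm on $[L]^2$. Shift the whole
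configuration so that an independent uniform point of $[L]^2$ becomes the origin.
Let $L\to\infty$ along a subsequence for which the laws converge weakly. The limit
is stationary, the law of $(f,\alpha,\beta)$ is unchanged, and
$\E e_{00}\alpha_0'\beta_0'\ge2\delta$. By the Cauchy--Schwarz inequality and
Pythagoras' theorem, the labels $(\alpha_i,\alpha_i')$ and $(\beta_j,\beta_j')$
increase $\E\varphi^2$ by at least $4\delta^2$. This contradicts our choice.
$\lozenge$

\begin{thebibliography}{99}

\bibitem{A} Adamczak, R. (2011). On the Marchenko--Pastur and circular laws for
some classes of random matrices with dependent entries. \textit{Electron. J.
Probab.} \textbf{16}.

\bibitem{AEK} Ajanki, O., Erd\H os, L. and T. Kr\"uger (2019). Quadratic vector
equations on complex upper half-plane. \textit{Mem. Amer. Math. Soc.}
\textbf{261}, no. 1261.

\bibitem{BS} Bai, Z. and J.W. Silverstein (2010). \textit{Spectral Analysis of
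Large Dimensional Random Matrices}, second edition. Springer.

\bibitem{BDM} Banna, M., Dabo, I.-M. and F. Merlev\`ede (2026). Spectral
universality for matrices with non-linear correlated entries. arXiv:2609.39793.

\bibitem{BMP} Banna, M., Merlev\`ede, F. and M. Peligrad (2015). On the limiting
spectral distribution for a large class of symmetric random matrices with
correlated entries. \textit{Stochastic Process. Appl.} \textbf{125} 2700--2726.

\bibitem{C} Chin, C.W. (2021). Necessary and sufficient conditions for convergence
to the semicircle distribution. arXiv:2105.09519.

\bibitem{FK} Frieze, A. and R. Kannan (1999). Quick approximation to matrices and
applications. \textit{Combinatorica} \textbf{19} 175--220.

\bibitem{GNT} G\"otze, F., Naumov, A. and A. Tikhomirov (2012). Semicircle law for
a class of random matrices with dependent entries. arXiv:1211.0389.

\bibitem{GT} G\"otze, F. and A.N. Tikhomirov (2006). Limit theorems for spectra of
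random matrices with martingale structure. \textit{Teor. Veroyatn. Primen.}
\textbf{51} 171--192.

\bibitem{H} Host, B. (2009). Ergodic seminorms for commuting transformations and
applications. \textit{Studia Math.} \textbf{195} 31--49.

\bibitem{K} Krengel, U. (1985). \textit{Ergodic Theorems}. De Gruyter.

\bibitem{MP} Marchenko, V.A. and L.A. Pastur (1967). Distribution of eigenvalues
for some sets of random matrices. \textit{Math. USSR-Sb.} \textbf{1} 457--483.

\bibitem{Ma} Marton, K. (1996). Bounding $\bar d$-distance by informational
divergence: a method to prove measure concentration. \textit{Ann. Probab.}
\textbf{24} 857--866.

\bibitem{Mc} McLeish, D.L. (1974). Dependent central limit theorems and invariance
principles. \textit{Ann. Probab.} \textbf{2} 620--628.

\bibitem{MPP} Merlev\`ede, F., Peligrad, C. and M. Peligrad (2013). On the
universality of spectral limit for random matrices with martingale differences
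entries. arXiv:1306.2048.

\bibitem{P} Pastur, L.A. (1973). Spectra of random selfadjoint operators.
\textit{Uspehi Mat. Nauk} \textbf{28} 3--64.

\bibitem{Sh} Shlyakhtenko, D. (1996). Random Gaussian band matrices and freeness
with amalgamation. \textit{Int. Math. Res. Not.}, no. 20, 1013--1025.

\bibitem{SW} von Soosten, P. and S. Warzel (2019). Random characteristics for
Wigner matrices. arXiv:1906.10677.

\bibitem{T} Tropp, J.A. (2026). Comparison theorems for the extreme eigenvalues of
a random symmetric matrix. arXiv:2603.04365.

\bibitem{W} Wigner, E.P. (1958). On the distribution of the roots of certain
symmetric matrices. \textit{Ann. of Math.} \textbf{67} 325--327.

\bibitem{Y1} Yaskov, P. (2016). Necessary and sufficient conditions for the
Marchenko--Pastur theorem. \textit{Electron. Commun. Probab.} \textbf{21}, no. 73.

\bibitem{Y2} Yaskov, P. (2024). Sufficient conditions for the Marchenko--Pastur
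theorem. \textit{Theory Probab. Appl.} \textbf{68} 657--673.

\end{thebibliography}
\end{document}
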